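\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\DeclareMathOperator{\LCS}{LCS}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\let\phi=\varphi

\begin{document}

\title{Random permutations do not have the shortest twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t(n)$ be the largest $k$ such that every permutation of length $n$ has two disjoint order-isomorphic subsequences (\emph{twins}) of length $k$. Gawron conjectured that $t(n)=\Theta(n^{2/3})$, which is the order of the longest twins in a random permutation. We disprove this conjecture by showing that $t(n)=O(n^{2/3}/(\log\log n)^{1/6})$. We also prove that $t(n)=\Omega(n^{5/8}/\log^2n)$, improving the bound $\Omega(n^{3/5})$ of Bukh and Rudenko.
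\end{abstract}

\maketitle

\section{Introduction}

How large a piece of a discrete structure must occur in it twice, in two disjoint places? The best known examples with no large repeated piece are often random, and it is tempting to believe that nothing does better. We show that for permutations this belief is wrong. Our arguments use words, so we begin with them.

\subsection{Twins in sequences}
Twins in a word are two equal subsequences on disjoint sets of positions. Axenovich, Person, and Puzynina \cite{APP} found twins of length $n/2-o(n)$ in every binary word of length $n$. Over $d$ letters, long random words only have twins of length $O(nd^{-1/2})$, while Bukh and Zhou \cite{BZ} showed that every long word has twins of length $\Omega(nd^{-2/3})$. Their proof rests on a lemma of Beame and Huynh-Ngoc \cite{BH} about three permutations (Lemma~\ref{three} below). Algebraic constructions in \cite{BBH,BZ} show that this lemma cannot be much improved by taking more permutations.

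\subsection{Twins in permutations}
In a permutation, \emph{twins} of length $k$ are two disjoint subsequences of length $k$ whose entries are in the same relative order. For instance, $(2,5,4)$ and $(1,6,3)$ are twins in $(2,7,5,1,4,6,3)$. Write $t(\pi)$ for the length of the longest twins in $\pi$, and $t(n)$ for the minimum of $t(\pi)$ over all permutations of $[n]$. Gawron \cite{G} proved that $t(n)=O(n^{2/3})$ by considering a uniformly random permutation $\Pi_n$, and proposed the following.

\begin{conj}[Gawron \cite{G}]\label{conj}
$t(n)=\Theta(n^{2/3})$.
\end{conj}

The main theorem of Dudek, Grytczuk, and Ruci\'nski \cite{DGR} states that $t(\Pi_n)=\Omega(n^{2/3}/\log^{1/3}n)$ asymptotically almost surely (a.a.s.). Bukh and Rudenko \cite{BR} removed the logarithm, so that $t(\Pi_n)=\Theta(n^{2/3})$ a.a.s. They also proved that $t(n)=\Omega(n^{3/5})$, which to our knowledge is the best previous bound for all permutations. It is asked in \cite{DGR} whether $t(n)\gg n^{3/5}$. Groenland et al.\ \cite{GJKRST} ask whether some permutations have asymptotically shorter twins than random ones.

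We answer both questions in the affirmative. Our main result (Theorem~\ref{upper}) is that
\[
t(n)=O\left(\frac{n^{2/3}}{(\log\log n)^{1/6}}\right),
\]
so Conjecture~\ref{conj} is false. In the other direction we prove (Theorem~\ref{lower}) that
\[
t(n)=\Omega\left(\frac{n^{5/8}}{\log^2n}\right).
\]
We do not determine the order of $t(n)$, nor do we show that its exponent is below $2/3$.

\begin{rem}
The ordering of quadratic polynomials in Subsection~\ref{constr} is adapted from \cite{BBH,BZ}. Lemma~\ref{sparse} is the argument of \cite{BR} with different parameters. Matching grid cells at a common offset, used in Subsection~\ref{select}, appears for random permutations in \cite{GJKRST}.
\end{rem}

\section{Chains and common subsequences}

Note that $t(n)$ is nondecreasing. We record twins as a \emph{twin family}: the set of pairs $(p,q)$ in which $p$ is an entry of the first twin and $q$ is the corresponding entry of the second. Thus all entries are distinct, and $p\mapsto q$ preserves both the order of values and the order of appearance. Subsets of a twin family are twin families, and so is its \emph{mirror image}, in which every pair is reversed.

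Let $A$ and $B$ be linearly ordered sets. A subset of $A\times B$ is a \emph{chain} if it has no elements $(a,b)$, $(a',b')$ with $a<a'$ and $b>b'$. It is \emph{strict} if its first coordinates are distinct and its second coordinates are distinct. When a chain is listed increasingly, every element has a coordinate which is new. This gives the following.

\begin{fact}\label{split}
A chain splits into two parts, one with distinct first coordinates and one with distinct second coordinates. In particular, it has at most $|A|+|B|$ elements.
\end{fact}

We identify a linear order with the word listing its elements, and write $\LCS$ for the length of a longest common subsequence.

\begin{lemma}[Beame and Huynh-Ngoc {\cite[Lemma 5.9]{BH}}]\label{three}
Among any three linear orders on an $m$-element set, some two have $\LCS$ at least $m^{1/3}$.
\end{lemma}

The next fact follows from $\binom mt/t!\le(e^2m/t^2)^t$.

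\begin{fact}\label{lis}
Let $\lambda\ge1$. A fixed order and a uniformly random order on at most $\lambda^2$ elements have $\LCS$ at most $4\lambda$ with probability at least $1-2^{-\lambda}$.
\end{fact}

We also need a version in which elements may be reused.

\begin{lemma}\label{digraph}
Let $\lambda\ge1$ and let $D$ be a loopless digraph with at most $\lambda^2$ arcs and all in- and out-degrees at most $\lambda$. Order the vertices uniformly at random. With probability at least $1-2^{-\lambda}$, every chain of arcs has size $O(\lambda)$.
\end{lemma}

\begin{proof}
Put $t=\lceil20\lambda\rceil$. A chain of $8t$ arcs contains $4t$ arcs with distinct heads or with distinct tails. By symmetry we treat the first case. A random bipartition of the vertices shows that among them are $t$ arcs for which no vertex is both a head and a tail.

A fixed set of $t$ such arcs, $m_v$ of which leave $v$, is a chain with probability $\prod_v m_v!/t!$. If $d_v$ denotes the out-degree, the expected number of these chains is therefore at most
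\[
\frac1{t!}\sum_{\sum m_v=t}\ \prod_vd_v^{m_v}
\le\frac{(2\lambda)^t}{t!}\prod_v\Bigl(1-\frac{d_v}{2\lambda}\Bigr)^{-1}
\le\frac{(2\lambda)^te^{\lambda}}{t!}\le2^{-\lambda-1}.\qedhere
\]
\end{proof}

\section{Permutations with short twins}

This section is devoted to the proof of the main result.

\begin{thm}\label{upper}
We have $t(n)=O\bigl(n^{2/3}/(\log\log n)^{1/6}\bigr)$.
\end{thm}

The values of our permutation will be divided into $N$ \emph{bands} and its positions into \emph{columns}. Each column lists the bands in an order of its own. Twins match bands with bands and columns with columns, both monotonically. We design $k$ types of columns so that, however the bands are matched, two columns of different types have unusually little in common. If the types are arranged at random, few matched columns share a type, unless columns are matched with themselves. We exclude this last possibility by distributing the values among the columns according to a word with unusually short twins.

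Let $n$ be large and $k=\lfloor\frac1{10}\log\log n\rfloor$. Let $N$, $M$, $Z_1$ be the least powers of two not smaller than $n^{1/1000}$, $\sqrt k$, $\log^2n$, respectively. Put
\[
Z_{i+1}=Z_i^{15},\qquad c_i=MZ_i^4.
\]
Since $15^k\le\sqrt{\log n}$, we have $c_k=n^{o(1)}$. In particular $c_1,\dots,c_k$ divide $N$.

\subsection{Incompatible types}
For $i\in[k]$ we define a random permutation of $[N]$ of \emph{type} $i$. Cut $[N]$ into intervals of length $c_i$, called \emph{clusters}. Cut each cluster into $M$ intervals of length $Z_i^4$, called \emph{teeth}, and each tooth into intervals of length $Z_i$, called \emph{runs}. Every run receives an independent uniform shift $w$ modulo $Z_i$, and its $z$-th smallest letter is put in \emph{layer} $(z+w)\bmod Z_i$ of the tooth.

The permutation lists the clusters one after another in uniformly random order. Inside a cluster it lists the teeth from the highest to the lowest. Inside a tooth it lists the layers $0,\dots,Z_i-1$ in turn, each in uniformly random order. Two properties are immediate.
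\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} An increasing subsequence contained in a cluster lies in one tooth.
\item\label{P2} Every interval of at most $Z_i$ letters is a union of at most four intervals, each of which is listed in increasing order.
\end{enumerate}

\begin{claim}\label{tooth}
Fix any linear order on a tooth. With probability at least $1-n^{-3}$, it has $\LCS$ at most $16Z_i^2$ with the random order of that tooth.
\end{claim}

\begin{proof}
Write $Z=Z_i$ and cut the fixed order into $Z$ consecutive parts of size $Z^3$. The number of letters in a given part and a given layer is a sum of independent indicators, one for each run, with mean $Z^2$. By Chernoff's bound and Fact~\ref{lis}, these letters contribute at most $8Z$ to any common subsequence, except with probability $e^{-Z^2/3}+2^{-2Z}$. The pairs (part, layer) met by a common subsequence form a chain, so there are at most $2Z$ of them. As $Z\ge\log^2n$, a union bound completes the proof.
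\end{proof}

For $\phi\colon[N]\to[N]$, let $\phi(\sigma')$ be the word obtained by applying $\phi$ to every letter of $\sigma'$.

\begin{lemma}\label{types}
There is an absolute constant $C_0$ with the following property. Let $\phi\colon[N]\to[N]$ be nondecreasing, and let $\sigma,\sigma'$ be independent random permutations of types $i,j$. With probability at least $1-1/n$,
\begin{equation}\label{typebound}
\LCS(\sigma,\phi(\sigma'))\le
\begin{cases}C_0\sqrt{MN}&\text{if }i=j,\\ C_0\sqrt{N/M}&\text{if }i\ne j.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We use Claim~\ref{tooth} at most $N$ times. We use Fact~\ref{lis} and Lemma~\ref{digraph} at most three times in all, with $\lambda\ge N^{1/3}$. So the total failure probability is below $1/n$. Note that the letters of a common subsequence are distinct.

Call a cluster of $\sigma'$ \emph{flat} if $\phi$ is constant on it. Each flat cluster contributes at most one letter. The clusters are in random order, so by Fact~\ref{lis} the flat ones contribute at most $4\sqrt{N/M}$ letters together. We ignore them from now on.

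Draw an arc from a cluster $Q$ of $\sigma$ to a non-flat cluster $Q'$ of $\sigma'$ whenever $\phi(Q')$ meets $Q$. Any letter is an image in at most two non-flat clusters, so all degrees are at most $2c_k=n^{o(1)}$. In the natural order of the clusters the arcs form a chain. Hence there are at most $2N/c_h$ arcs, where $h=\min(i,j)$. The arcs used by a common subsequence form a chain in the random order of the clusters. By Lemma~\ref{digraph},
\begin{equation}\label{arcs}
\text{a common subsequence uses }O\bigl(\sqrt{N/c_h}\bigr)\text{ arcs.}
\end{equation}

Suppose that $i=j$. Condition on $\sigma$, and order each tooth of $\sigma'$ by the positions in $\sigma$ of the images of its letters, breaking ties by a fixed rule. By Claim~\ref{tooth}, each tooth of $\sigma'$ contributes at most $16Z_h^2$ letters. Thus each arc contributes at most $16MZ_h^2$, and \eqref{arcs} gives $O(\sqrt{MN})$ letters in all.

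Now suppose that $i\ne j$. Call the permutation of type $h$ \emph{fine} and the other one, of type $h'>h$, \emph{coarse}. The \emph{shadow} of a fine cluster $Q$ is the interval $\phi^{-1}(Q)$ if $Q$ belongs to $\sigma$, and the least interval containing $\phi(Q)$ if $Q$ belongs to $\sigma'$. Call $Q$ \emph{wide} if its shadow has more than $Z_{h'}$ letters.

Two shadows share at most an endpoint, so there are at most $N/Z_{h'}$ wide clusters. By Fact~\ref{split}, at most $N/Z_{h'}+N/c_{h'}\le2N/Z_{h'}$ arcs meet them. By Lemma~\ref{digraph}, a common subsequence uses $O(\sqrt{N/Z_{h'}})$ of these arcs, each for at most $c_h$ letters. Since $Z_{h'}\ge c_h^3$, this gives $O(\sqrt{N/M})$ letters.

If $Q$ is not wide, then by \ref{P2} its shadow consists of at most four intervals, each listed increasingly by the coarse permutation. As $\phi$ is nondecreasing, the part of a common subsequence that matches $Q$ with one such interval is an increasing subsequence of $Q$. By \ref{P1} it lies in one tooth. By Claim~\ref{tooth}, applied to the natural order, its length is at most $16Z_h^2$. So each remaining arc contributes at most $64Z_h^2$ letters, and \eqref{arcs} gives $O(\sqrt{N/M})$ letters in all.
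\end{proof}

\subsection{Columns}
Choose a prime $r$ with $N^8\le r\le2N^8$, and put
\[
\ell=\lfloor\sqrt r\rfloor,\qquad s=\ell r=O(N^{12}),\qquad g=r^3=O(N^{24}),\qquad G=\Bigl\lceil\frac{n^{2/3}}{N^2g}\Bigr\rceil.
\]
A \emph{column} is a pair $(\gamma,f)$, where $\gamma\in[G]$ and $f\in\F_r[X]$ has degree at most two. The $g$ columns with a given $\gamma$ form a \emph{group}. The set $U$ of all columns has size $|U|=(1+o(1))n^{2/3}/N^2$.

We shall order $U$ linearly and give every column $u$ a type and a permutation $\sigma_u$ of that type. Call $(u,v)$ \emph{$\phi$-bad} if $\sigma=\sigma_u$ and $\sigma'=\sigma_v$ violate \eqref{typebound}. Call an element $(u,v)$ of a chain $\Psi$ \emph{coupled} if there is $(u',v')\in\Psi$ such that $u'\ne u$ is in the group of $u$ and $v'\ne v$ is in the group of $v$.

\begin{lemma}\label{columns}
These choices can be made so that every chain $\Psi$ of pairs of distinct columns has the following properties.
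\begin{enumerate}[label=\upshape(\alph*)]
\item Only $O(|U|/\sqrt k)$ elements of $\Psi$ join columns of the same type.
\item Only $O(\sqrt{g|U|})$ elements of $\Psi$ join columns of the same group.
\item For every nondecreasing $\phi$, some set of at most $|U|/N^{50}$ columns meets all $\phi$-bad and all coupled elements of $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distribute the types as evenly as possible, choose the $\sigma_u$ independently, and order $U$ uniformly at random. Then (a) and (b) hold a.a.s.\ by Lemma~\ref{digraph}.

There are at most $4^N$ maps $\phi$. Let $t=\lceil4|U|/\sqrt n\rceil$, which is much larger than $N$. By Lemma~\ref{types}, the expected number of chains of $t$ pairwise disjoint $\phi$-bad pairs, summed over $\phi$, is at most $4^N\binom{|U|}t^2n^{-t}=o(1)$. So a.a.s.\ a maximal family of disjoint $\phi$-bad elements of any chain uses fewer than $2t$ columns. These columns meet all $\phi$-bad elements.

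Next consider the coupled elements that join two different groups, and take a maximal family of them in which no group occurs twice. Any $t'$ of its members, together with their partners $(u',v')$, form two strict chains on $4t'$ distinct columns. The expected number of such configurations is at most
\[
\frac{(g|U|)^{2t'}}{t'!}\cdot\frac1{(t'!)^2},
\]
which is $o(1)$ for $t'=\lceil3(g|U|)^{2/3}\rceil$. So a.a.s.\ these coupled elements are met by the columns of fewer than $2t'$ groups. The other coupled elements are covered by (b). Altogether we have used
$O(|U|/\sqrt n+g^{5/3}|U|^{2/3}+\sqrt{g|U|})\le|U|/N^{50}$
columns.
\end{proof}

These choices are fixed from now on.

\subsection{The construction}\label{constr}
A random \emph{segment} is the following word of $s$ distinct columns from one group. Choose independently and uniformly $\gamma\in[G]$, elements $a,\alpha,\beta\in\F_r$, and an ordering $\tau$ of $\F_r$. For $z=1,\dots,\ell$ in turn, list the $r$ columns $(\gamma,f)$ with
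\[
f(a)=\alpha,\qquad f'(a)=\beta+z,
\]
in the order that $\tau$ induces on the coefficients of $X^2$. Each letter of a segment is uniformly distributed on $U$.

Increasing $n$ by a factor $1+o(1)$, we may assume that $sN$ divides $n$. Concatenate $n/s$ independent segments into a word $u(1)\cdots u(n)$. A value $y\in[n]$ belongs to the segment containing the $y$-th letter. It has \emph{column} $u(y)$, \emph{band} $b(y)=\lceil yN/n\rceil$, and \emph{slot} $(u(y),b(y))$. Order the slots by their columns, and within column $u$ according to $\sigma_u$. The permutation $\pi$ lists the values slot by slot, in uniformly random order inside each slot.

There are $K=N|U|$ slots, and each has expected size $\nu=n/K$. One can generate $\pi$ by representing the slots as consecutive intervals of length $1/K$ and placing every value uniformly in its slot. Values from distinct segments then have independent locations in $[0,1]$, each with density at most $N$. Hence
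\begin{equation}\label{order}
\PP(t\text{ given values from distinct segments appear in a given order})\le N^t/t!.
\end{equation}
Call a twin family \emph{scattered} if all its values lie in distinct segments. The next lemma will reduce our task to scattered families. Put $T_0=n^{2/3}/N$, so that $K=O(T_0)$.

\begin{lemma}\label{negl}
A.a.s.\ every twin family in $\pi$ which satisfies one of the following conditions, or whose mirror image does, has size $O(T_0)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item The two values of each pair have the same column.
\item The two values of each pair lie in the same segment.
\item No pair lies in one segment, and some set of at most $|U|/N^{50}$ columns contains a value of every pair.
\item The second values lie in distinct segments, which contain no first values, and every first value shares its segment with another first value.
\end{enumerate}
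\end{lemma}

\begin{proof}
(i) Each pair joins two different segments. The pairs of segments that occur form a chain, and each contributes at most the $\LCS$ of its two segments. Consider two segments from the same group, with parameters $a,\alpha,\beta,\tau$ and $a',\alpha',\beta',\tau'$.

If $a\ne a'$, then every common polynomial satisfies
\[
f'(a)+f'(a')=2\,\frac{f(a)-f(a')}{a-a'}=2\,\frac{\alpha-\alpha'}{a-a'}.
\]
So the sum $z+z'$ of its two indices is a fixed residue modulo $r$, and hence a fixed integer, as $2\ell<r$. Moreover, $z$ determines $f$. Thus the common letters occur in opposite orders, and the $\LCS$ is at most $1$. A random segment meets a given one in this way with probability at most $\rho_1=2\ell/(rG)$.

If $a=a'$, the segments meet only when $\alpha=\alpha'$ and $\beta'-\beta$ is one of fewer than $2\ell$ residues. A random segment meets a given one in this way with probability at most $\rho_2=2\ell/(r^3G)$. The $\LCS$ is then at most $\ell\cdot\LCS(\tau,\tau')$. By Fact~\ref{lis}, a.a.s.\ this is at most $4\ell\sqrt r$ for all pairs of segments.

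The two kinds of intersection define two digraphs on the segments. By Chernoff's bound, a.a.s.\ their degrees are at most $2\rho_1n/s$ and $2\rho_2n/s$, respectively. Given the multiset of segments, their order is uniformly random. By Lemma~\ref{digraph}, a.a.s.\ the family has size
\[
O\Bigl(\frac ns\bigl(\sqrt{\rho_1}+\ell\sqrt{r\rho_2}\bigr)\Bigr)
=O\Bigl(\frac{n}{r^{1/4}\sqrt{|U|}}\Bigr)=O(T_0).
\]

(ii) A segment has at most one value in each column. So, by Chernoff's bound, a.a.s.\ all slots have size at most $2\nu$. Between two slots in different columns, the pairs of values sharing a segment form a matching. By Fact~\ref{lis}, a.a.s.\ only $O(\sqrt\nu)$ pairs of any such matching belong to one twin family. By Lemma~\ref{columns}(b), our family uses $O(\sqrt{g|U|})$ pairs of columns, and within each of them at most $2N$ pairs of slots. Its size is thus $O(N\sqrt{g|U|\nu})=O(\sqrt{Ngn})=O(T_0)$.

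(iii) Each pair shares a segment with fewer than $2s$ other pairs. So a $1/(4s)$ fraction of the family is scattered and has, say, all its first values in the given columns. Let $t=\lceil n^{2/3}/N^{14}\rceil$. A twin family is determined by its sets of first and second values. By \eqref{order}, the expected number of such scattered families of size $t$ is at most
\[
n^{|U|/N^{50}}\binom nt^2N^{-50t}\,\frac{N^t}{t!}\le(2e^3N^{-7})^t=o(1).
\]
Hence a.a.s.\ the original family has size at most $4st=O(T_0)$.

(iv) If the first values occupy at least $t=\lceil N^3n^{3/5}\rceil$ segments, keep two pairs from each of $t$ such segments. The locations of the second values are independent of those of the first values. By \eqref{order}, the expected number of the resulting families is at most
\[
\binom nts^t\binom n{2t}\frac{N^{2t}}{(2t)!}\le\bigl(O(sN^2n^3/t^5)\bigr)^t=o(1).
\]
Hence a.a.s.\ the family has size at most $st=O(T_0)$.
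\end{proof}

\subsection{Scattered families}
For a twin family, let $S$ denote the number of distinct pairs (slot of $p$, column of $q$) arising from its members $(p,q)$.

\begin{lemma}\label{moment}
A.a.s.\ the following holds for all nondecreasing $\phi\colon[N]\to[N]$. Every scattered twin family in which $b(p)=\phi(b(q))$ for all pairs $(p,q)$ has size $O\bigl(K+(\nu^2NS^2)^{1/3}\bigr)$.
\end{lemma}

\begin{proof}
Consider families of size $T\ge K$. Let $t_{ij}$ count the pairs with $p$ in slot $i$ and $q$ in slot $j$. This \emph{profile} is supported on a chain, so it is determined by the sums $t_i=\sum_jt_{ij}$ and $t'_j=\sum_it_{ij}$. Hence there are at most $\binom{T+K}K^2\le16^T$ profiles, and at most $4^T$ maps $\phi$. Fix one of each. The profile determines $S$, as well as the numbers $T_b$ and $T'_b$ of first and second values in band $b$.

The values, and with them the pairs, can be chosen in at most $(n/N)^{2T}/\prod_bT_b!\,T'_b!$ ways. The pairs can be assigned to pairs of slots in at most $\prod_bT'_b!/\prod t_{ij}!$ ways, because the band of $j$ must be that of $q$. As the family is scattered, the values fall into the assigned slots with probability at most $|U|^{-2T}$. Given this, $p\mapsto q$ preserves the order of appearance with probability $\prod t_{ij}!/(\prod t_i!\prod t'_j!)$.

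Put $m_b=|\phi^{-1}(b)|$. Using $t!\ge(t/e)^t$, we see that the expected number of families is at most
\[
\frac{\nu^{2T}}{\prod T_b!\prod t_i!\prod t'_j!}
\le(e^3\nu^2)^T\prod_{\text{pairs}}\frac{m_b}{T_b}\cdot\frac1{t_i}\cdot\frac1{m_bt'_j}.
\]
In the last product, $i$ and $j$ are the slots of the pair and $b$ is the band of $i$.

We sum each of the three factors over the $T$ pairs. The first sum is at most $\sum_bm_b=N$. The second is the number of slots $i$ used, which is at most $S$. The third is the sum of $1/m_b$ over the slots $j$ used. It is also at most $S$, because a slot in band $b$ can be matched with at most $m_b$ slots of any one column.

By the AM--GM inequality, the expectation is at most $(e^3\nu^2NS^2/T^3)^T$. This is at most $128^{-T}$ when $T^3\ge128e^3\nu^2NS^2$. Summing over the profiles, the maps and $T\ge K$ gives $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
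Fix $\pi$ satisfying Lemmas~\ref{negl} and~\ref{moment}, and take a largest twin family in it. We thin it in several steps, each of which either discards $O(T_0)$ pairs or keeps a constant fraction.

By Lemma~\ref{negl}(i) and (ii), discard the pairs lying in one column or in one segment. The pairs of bands form a chain. By Fact~\ref{split}, after keeping half of the family and possibly taking its mirror image, we have $b(p)=\phi(b(q))$ for some nondecreasing $\phi$.

Let $\Psi$ be the chain of pairs of columns. By Lemmas~\ref{columns}(c) and~\ref{negl}(iii), discard the pairs whose element of $\Psi$ is $\phi$-bad or coupled. Now no two pairs join the same ordered pair of segments, since their elements of $\Psi$ would be coupled. The pairs of segments form a chain. So, keeping half of the family, we can make either the first or the second values lie in distinct segments. Keeping a quarter, by a random bipartition of the segments, we ensure that no segment contains both a first and a second value. After discarding the pairs covered by Lemma~\ref{negl}(iv), the family is scattered.

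Fix $(u,v)\in\Psi$. For each slot of $u$ that is matched into $v$, choose one pair witnessing this. The bands of these slots form a common subsequence of $\sigma_u$ and $\phi(\sigma_v)$. So $(u,v)$ contributes at most $\LCS(\sigma_u,\phi(\sigma_v))$ to $S$. No bad element remains and $|\Psi|\le2|U|$, so Lemma~\ref{columns}(a) yields
\[
S=O\Bigl(|U|\sqrt{N/M}+\frac{|U|}{\sqrt k}\sqrt{MN}\Bigr)=O\bigl(|U|\sqrt N\,k^{-1/4}\bigr).
\]
Therefore $\nu^2NS^2=O(n^2k^{-1/2})$, and Lemma~\ref{moment} gives $t(\pi)=O(T_0+n^{2/3}k^{-1/6})$.
\end{proof}

\section{Twins in every permutation}

We now turn to the lower bound.

\begin{thm}\label{lower}
We have $t(n)=\Omega(n^{5/8}/\log^2n)$.
\end{thm}

We may assume that $n=m^{16}$, where $m$ is a large power of two. View a permutation $\pi$ as the set of points $p=(p_x,p_y)=(i,\pi(i))$. An $a\times b$ \emph{box} is a cell of the grid obtained by cutting the two axes into intervals of lengths $a$ and $b$. The grid intervals of length $m^9$ are called \emph{windows}.

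If the points crowd in certain thin boxes, the method of \cite{BR} already gives long twins. Otherwise we use this sparseness to match points that are much farther apart.

\subsection{Crowded boxes}

\begin{lemma}\label{sparse}
Either $t(\pi)\ge m^{10}/300$, or there is a set $P$ of at least $n/2$ points with at most two points in every $m^9\times m^6$ box and in every $m^6\times m^9$ box.
\end{lemma}

\begin{proof}
In each $m^9\times m^6$ box, group the points into triples of consecutive heights, leaving at most two over. Suppose that there are at least $n/12$ triples. We perform $\lceil m^7/100\rceil$ steps, each using a new column and at most $m^3$ new rows of this grid.

Before any step, the used rows and columns contain at most $n/50$ points. So some unused column contains at least $m^9/15$ triples in unused rows. The lowest, middle and highest points of these triples give three left-to-right orders on them. By Lemma~\ref{three}, two of the orders agree on $\lceil m^3/3\rceil$ triples. The triples occupy disjoint ranges of heights, so we obtain a twin family of this size, with each pair inside one box. Families from different steps use different rows and columns. Hence their union is a twin family, of size at least $m^{10}/300$.

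The same argument applies to the $m^6\times m^9$ boxes. If both groupings have fewer than $n/12$ triples, delete all points in triples to obtain $P$.
\end{proof}

Assume from now on that such a set $P$ exists. For $D\ge1$ it has the following property, also with the axes exchanged:
\begin{equation}\label{thin}
|P\cap(I\times W)|=O(D)\quad\text{for each interval $I$ of length $Dm^6$ and each window $W$.}
\end{equation}
In every $m^{13}\times m^{13}$ box, divide the points of $P$ into \emph{classes} of size $m^{10}/4$ and discard the remainder. At most $n/4$ points are discarded, so there are at least $m^6$ classes. In this section a \emph{pair} is an ordered pair of distinct points from one class. There are $\Omega(m^{26})$ pairs.

\subsection{Ladders}
A vertical \emph{strip} is an $m^{13}\times n$ box. Fix one, and draw each of its pairs $(p,q)$ as the point $(p_x,q_x)$ in a square of side $m^{13}$. A \emph{block} is a set of $m^8$ pairs. A \emph{ladder} is a sequence of blocks in which every pair of an earlier block is smaller, in both coordinates, than every pair of a later block. A \emph{triangle} in a set $B$ of pairs is a triple $(p,q,r)$ with $(p,q),(p,r),(q,r)\in B$. Let $\delta<1$ be a fixed power of two, to be chosen later.

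\begin{lemma}\label{triangles}
If a set $B$ of pairs in a strip contains no ladder of $\delta m^7$ blocks, then it has $O(\delta^2m^{33})$ triangles. The implicit constant is absolute.
\end{lemma}

\begin{proof}
Let $F(x,x')$ be the largest number of blocks in a ladder made of pairs $(p,q)\in B$ with $p_x\le x$ and $q_x\le x'$. Cut the width of the strip into $\delta m^7$ intervals of length $m^6/\delta$, and let $\iota(p)$ be the index of the interval containing $p_x$. Give $(p,q)\in B$ the label
\[
F(p_x,q_x)+\iota(p)+\iota(q)\in[3\delta m^7].
\]
It suffices to show that the set $A$ of triangles with any three prescribed labels has size $O(m^{12}/\delta)$. We use two observations.

First, $F$ is monotone, so one point of a pair and the label determine $\iota$ of the other point. A class meets at most $m^4$ windows in the $y$-direction. By \eqref{thin}, once one vertex of a triangle in $A$ is given, each other vertex has at most $d=O(m^4/\delta)$ possibilities.

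Second, suppose that two pairs have the same label and one is smaller than the other in both coordinates. Then $F$ takes the same value at both. So fewer than $m^8$ pairs of $B$ lie strictly between them, since otherwise we could add a block to a ladder.

Choose nine triangles from $A$ independently and uniformly. The probability that two of them have the same vertex in the same place is $O(d^2/|A|)$. If this does not happen, the $x$-coordinates in the three places give three linear orders on the nine triangles. By Lemma~\ref{three}, some three triangles are increasing in two of the orders. Given the outer two of these, there are at most $m^8d$ choices for the middle one. Hence $1=O((d^2+m^8d)/|A|)$, as required.
\end{proof}

Consider the $O(\log m)$ grids on our square whose cells measure $m^9\times2^jm^9$ or $2^jm^9\times m^9$, where $1\le2^j\le m^4$. Call a ladder \emph{tidy} if all its blocks have width and height at most $4m^6/\delta$ and, for one of these grids, each block lies in a cell and the occupied cells form a strict chain.

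\begin{claim}\label{tidy}
Every ladder of $\delta m^7$ blocks contains a tidy ladder of $\Omega(\delta m^7/\log m)$ blocks.
\end{claim}

\begin{proof}
On either axis, the blocks span disjoint intervals. So at most $\delta m^7/2$ blocks are too wide or too high, and at most $2m^4$ are cut by a line of the $m^9\times m^9$ grid. Discard these. The occupied cells of that grid form a chain. By Fact~\ref{split}, keeping half of the blocks, we may assume that these cells have, say, distinct second coordinates.

Call the set of occupied cells with a given first coordinate a \emph{star}. Different stars span disjoint intervals in the second coordinate. For some $j$, the stars spanning more than $2^{j-1}$ and at most $2^j$ windows hold an $\Omega(1/\log m)$ fraction of the blocks. Each of them meets at most two cells of the $m^9\times2^jm^9$ grid, and each row of this grid meets at most three of them. Keep the fuller cell of each star, and then the fullest cell of each row. At least a sixth of these blocks remain.
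\end{proof}

\subsection{A random selection}\label{select}

\begin{proof}[Proof of Theorem~\ref{lower}]
In each vertical strip, repeatedly remove tidy ladders given by Claim~\ref{tidy}, until no ladder of $\delta m^7$ blocks is left. A strip has at most $m^{23}$ pairs, so we remove at most $H=O(\delta^{-1}m^8\log m)$ ladders from it. Call the removed pairs \emph{$x$-good}. Starting afresh with the axes exchanged, define the \emph{$y$-good} pairs.

Pick a random class and six independent random points $p_1,\dots,p_6$ in it. With probability $1-o(1)$ they are distinct. Suppose that none of the pairs $(p_i,p_j)$ with $i<j$ is good in both senses. Every two-colouring of $K_6$ has a monochromatic triangle, so there is a triangle of pairs that are not $x$-good, or one of pairs that are not $y$-good. By Lemma~\ref{triangles}, summed over the $m^3$ strips in each direction, this has probability $O(\delta^2)$. Fix $\delta$ so small that this probability is below $1/2$. Then $\Omega(m^{26})$ pairs are good in both senses. From now on, constants may depend on $\delta$.

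We next select a random ladder in a given strip. Add empty ladders so that exactly $H$ have been removed. Each removed ladder comes with a grid, and its part inside a cell of that grid is called a \emph{piece}. Let $d(Q)$ be the number of pieces belonging to a cell $Q$, where cells of different grids are regarded as different.

With probability $1/2$, choose one of the $H$ ladders uniformly and \emph{activate} its cells. Otherwise, choose a grid uniformly, choose one of its at most $2m^4$ increasing diagonals uniformly, and activate the cells on that diagonal. In both cases the active cells form a strict chain. For some $\theta=\Theta(1/(m^8\log m))$ with $\theta\le m^{-8}$, every cell satisfies
\[
\PP(Q\text{ is active})\ge\theta\,(d(Q)+m^4).
\]
Independently in every active cell $Q$, select at most one of its pieces, each with probability
\begin{equation}\label{inner}
\frac{\theta}{\PP(Q\text{ is active})}\le\frac1{d(Q)+m^4}\le m^{-4}.
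\end{equation}
The selected blocks form a ladder, and every good pair of the strip is selected with probability exactly $\theta$.

Do this independently in all vertical and horizontal strips. Call a pair \emph{chosen} if it is selected in both directions. The expected number of chosen pairs is
\[
X=\Omega(m^{26}\theta^2)=\Omega(m^{10}/\log^2m).
\]
Two chosen pairs \emph{conflict} if they lie in a common block in one of the two directions. If $(p,q)$ and $(p',q')$ do not conflict, then $p,p'$ are distinct and are ordered in the same way as $q,q'$ along both axes.

We claim that, given that a pair $e$ is chosen, it has $O(1)$ conflicts in expectation. By symmetry, it suffices to count the pairs of its $x$-block $\beta$ that are selected in the $y$-direction. Those outside the horizontal strip of $e$ contribute at most $m^8\theta\le1$.

Inside that strip, condition on the active cells. By \eqref{thin}, each window of the $y$-axis contains $O(1)$ points of pairs in $\beta$. So each product of two windows contains $O(1)$ pairs of $\beta$. The active cells cover at most $m^4$ such products. By \eqref{inner}, the active cells other than that of $e$ contribute $O(1)$ in expectation.

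Finally, one side of the cell of $e$ is a single window. This leaves $O(1)$ choices for one point of a pair from $\beta$ in the selected piece. That point determines the block of the piece, whose sides have length $O(m^6)$. So there are $O(1)$ choices for the other point. This proves the claim.

Thus the expected number of conflicts is $O(X)$. Retain each chosen pair independently with a small constant probability, and delete one pair from every surviving conflict. For some outcome, $\Omega(X)$ pairs remain. Every point occurs at most once as a first point and at most once as a second point, so a third of these pairs are pairwise disjoint. They form a twin family of size $\Omega(n^{5/8}/\log^2n)$.
\end{proof}

\section{Concluding Remarks}

Bukh and Zhou \cite{BZ} conjectured that two independent samples from any distribution on the permutations of $[N]$ have expected $\LCS$ at least $\sqrt N$. Lemma~\ref{types} refutes this too. Take $\phi$ to be the identity and choose the type uniformly from $[k]$. The expected $\LCS$ is then $O(\sqrt{N/M}+\sqrt{MN}/k+N/n)=o(\sqrt N)$.

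The saving in Theorem~\ref{upper} is small because the scales $Z_i$ grow doubly exponentially, which leaves room for only $O(\log\log n)$ types. The main question is whether a power of $n$ can be saved.

\begin{prob}
Is $t(n)=O(n^{2/3-\varepsilon})$ for some $\varepsilon>0$?
\end{prob}

Both halves of the proof of Theorem~\ref{lower} rely on the exponent $1/3$ in Lemma~\ref{three}, and our parameters balance them exactly.

\begin{prob}
Is $t(n)=\Omega(n^{5/8+\varepsilon})$ for some $\varepsilon>0$?
\end{prob}

\end{document}
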